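\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\La}{\Lambda}
\newcommand{\dett}{{\textstyle{\det_2}}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\proof}{\noindent {\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\square$\bigskip}

\begin{document}

\title{A Short Solution of the Monge-Amp\`ere Equation on Wiener Space
for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Feyel and \"Ust\"unel: the
potential of the optimal transport from the Wiener measure to an
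$H$-log-concave density of finite entropy belongs to $\DD_{2,2}$ and is
a strong solution of the Monge-Amp\`ere equation. The proof uses one
pointwise inequality twice, namely the log-concavity of the finite
dimensional Jacobian as a function of the convex potential. For two
translates of one potential, it gives Caffarelli's contraction theorem
with no regularity theory and no approximation. For the potentials of
two conditional expectations of the density, it gives a Cauchy sequence
in $\DD_{2,2}$, along which the equation passes to the limit.
\end{abstract}

\section{Introduction}

The problem of Monge asks for the cheapest map which carries one
probability measure to another. Kantorovitch relaxed it by allowing
arbitrary couplings. For the quadratic cost on $\R^d$, Brenier
\cite{BRE} showed that the solution is the gradient of a convex
function, and McCann \cite{Mc2} showed that this function satisfies the
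Monge-Amp\`ere equation almost everywhere.

On an abstract Wiener space $(W,H,\mu)$, with the cost $|x-y|_H^2$, the
problem was solved by Feyel and \"Ust\"unel \cite{F-U2}. The optimal map
from $\mu$ to $L\cdot\mu$ is $T=I_W+\nabla\varphi$, where a priori
$\varphi$ has only one Sobolev derivative. The corresponding equation,
\begin{equation}
\label{MA}
L\circ T\;\dett(I_H+\nabla^2\varphi)
\exp\Big\{-\calL\varphi-\frac12|\nabla\varphi|_H^2\Big\}=1\,,
\end{equation}
requires a second derivative of Hilbert-Schmidt class. The main theorem
of their paper \cite{F-U3} (Theorem 5.2 there) states that
$\varphi\in\DD_{2,2}$ and that (\ref{MA}) holds whenever $L$ is
$H$-log-concave and $E[L\log L]<\infty$. The density may vanish and need
not be differentiable. For instance, it may be the normalized indicator
of a convex set.

The proof in \cite{F-U3} smooths and projects $L$, and quotes the
contraction theorem of Caffarelli \cite{Caf} to bound the approximate
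potentials in $\DD_{2,2}$. Their convergence in $\DD_{2,1}$ is taken
from \cite{F-U2}. The second derivatives are then known to converge only
weakly, so (\ref{MA}) is obtained as two opposite inequalities. One
comes from convex combinations and a Lusin-type argument. The other
comes from the theory of monotone shifts on Wiener space \cite{BOOK} and
the invertibility of $T$. The later results known to us have different
hypotheses, which exclude indicators: $\log L\in L^1(\mu)$ in
\cite{B-K1}, finite Fisher information in \cite{B-K2,ASU}, and
$\log L\in\DD_{2,2}$ in \cite{F-N}. Caffarelli's theorem, first proved
with the regularity theory of the Monge-Amp\`ere equation, has since been
derived from $L^p$-estimates \cite{Kol2}, from entropic regularization
\cite{FGP,C-P} and from projections in the convex order \cite{Goz}.

This paper proves the full theorem without any of these tools. Sections
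\ref{prelim} and \ref{MKP} list what we quote: the Brenier-McCann
theory on $\R^d$, Pr\'ekopa's theorem, and the basic facts which give a
meaning to the statement. In Section \ref{finite} we observe that the
Jacobian is a log-concave function of the convex potential, while its
integral is at most one. From this we deduce the contraction theorem,
and then a bound for the $\DD_{2,2}$-distance between two potentials by
the relative entropy of their targets. In Section \ref{strong} this
bound shows that the approximate potentials converge \emph{strongly} in
$\DD_{2,2}$, and one passage to the limit gives both the transport map
and (\ref{MA}).

Several ingredients have earlier sources. Concavity of the Jacobian
along linear interpolation underlies the displacement convexity of
McCann \cite{Mc2}, and a related convexity is used by Gozlan \cite{Goz}.
In Proposition \ref{contraction}, the second differences and the
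improvement of a Lipschitz constant $M$ to $2-1/M$ are Caffarelli's (cf.\
\cite{Kol2}, Section 2). We replace his maximum principle by a comparison
of masses, based on the lemma of Alexandroff which McCann used for
uniqueness in \cite{Mc1}. Controlling the distance between two optimal
maps by an entropy, in order to pass to infinite dimensions, is an idea
of Kolesnikov \cite{Kol1}; see also \cite{C-E} and \cite{B-K2},
Proposition 2.4, where the target is fixed and the source varies. Fang
and Nolot (\cite{F-N}, Section 2) compare the Hessians for two different
targets, in terms of the derivatives of the densities. Proposition
\ref{stability} needs no such derivatives. When one target is the
Gaussian measure itself it reduces to Lemma 5.1 of \cite{F-U3}, which
also rests on differentiating $\log\det$ twice.

\section{Preliminaries and notations}
\label{prelim}

Throughout, $\mu$ is a centered Gaussian measure of full support on a
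separable Fr\'echet space $W$, $H$ is its Cameron-Martin space and $E$ is
the expectation under $\mu$. We write $Um$ for the image of a measure
$m$ under a map $U$. Fix an orthonormal basis $(e_i)$ of $H$ made of
elements of $W^\star$, put
$\pi_nx=(\langle e_1,x\rangle,\ldots,\langle e_n,x\rangle)\in\R^n$, and
let $V_n$ be the $\sigma$-algebra generated by $\pi_n$. Then
$\mu_n=\pi_n\mu$ is the standard Gaussian measure of $\R^n$. Its
Lebesgue density is denoted by $p$ in every dimension.

We use the Gaussian Sobolev spaces $\DD_{2,k}$, the derivative $\nabla$
along $H$ and the Ornstein-Uhlenbeck operator $\calL=\nabla^\star\nabla$,
cf.\ \cite{BOOK}. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, every
$a\in\DD_{2,2}$ satisfies
$$
E[(\calL a)^2]=E\left[|\nabla a|_H^2+\|\nabla^2a\|_2^2\right]\,.
$$
On centered functions this quantity is equivalent to the squared norm of
$\DD_{2,2}$, by the Poincar\'e inequality. The Gaussian Jacobian of
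$a\in\DD_{2,2}$ is
$$
\La(a)=\dett(I_H+\nabla^2a)\exp\Big\{-\calL a-\frac12|\nabla a|_H^2\Big\}\,,
$$
where $\dett(I_H+A)=\prod_i(1+\lambda_i)e^{-\lambda_i}$, the $\lambda_i$
being the eigenvalues of $A$. This determinant is continuous for
$\|\cdot\|_2$. Hence $\La(a_n)\to\La(a)$ in probability if $a_n\to a$ in
$\DD_{2,2}$.

Suppose that $a=(\Phi-\frac12|\cdot|^2)\circ\pi_n$ is in $\DD_{2,2}$,
as it is when $\nabla\Phi$ is Lipschitz on $\R^n$. The map
$I_W+\nabla a$ changes $z=\pi_nx$ into $\nabla\Phi(z)$ and does not move
the remainder $x-\sum_{i\leq n}z_ie_i$, which is independent of $z$.
Moreover $\calL a=(z,\nabla\Phi(z)-z)-\trace(\nabla^2\Phi(z)-I)$, so the
traces cancel in $\La(a)$ and
\begin{equation}
\label{cyl}
\La(a)=\frac{p(\nabla\Phi)\,\det\nabla^2\Phi}{p}\circ\pi_n\,.
\end{equation}

Following \cite{F-U1}, we say that a measurable
$f:W\to\R\cup\{\infty\}$ is $H$-convex when, for each $h,k\in H$ and
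$t\in(0,1)$,
$$
f(x+(1-t)h+tk)\leq(1-t)f(x+h)+tf(x+k)\quad\mbox{for $\mu$-almost all }x\,.
$$
In this case $e^{-f}$ is called $H$-log-concave. We say that $f$ is
$1$-convex when $h\mapsto f(x+h)+\frac12|h|_H^2$ is convex in the same
sense. Pr\'ekopa's theorem on marginals takes the following form on $W$
(\cite{F-U1}, Section 4): \emph{if $L$ is integrable and
$H$-log-concave, then $E[L|V_n]=\ell_n\circ\pi_n$ for a log-concave Borel
function $\ell_n:\R^n\to\R_+$.}

\section{Monge-Kantorovitch problem}
\label{MKP}

For a probability $\nu=L\cdot\mu$, let $\Sigma(\mu,\nu)$ be the set of
couplings of $\mu$ and $\nu$, and put
$$
d_H^2(\mu,\nu)=\inf_{\beta\in\Sigma(\mu,\nu)}\int|x-y|_H^2\,d\beta(x,y)\,,
$$
with $|\cdot|_H=\infty$ outside $H$. By \cite{F-U2}, when
$E[L\log L]<\infty$ there is exactly one optimal coupling. It is
$(I_W\times T)\mu$, where $T=I_W+\nabla\varphi$ and
$\varphi\in\DD_{2,1}$ is $1$-convex and centered. We call $T$ the
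transport map and $\varphi$ the forward potential. Our proof constructs
an optimal map, and uses the uniqueness only to call it $T$. Remark
\ref{unique-plan} shows that the uniqueness also follows from the
construction.

For a convex function $\Psi:\R^d\to\R$, the gradient $\nabla\Psi$ and
the Alexandroff Hessian $\nabla^2\Psi\geq0$ exist almost everywhere. The
latter agrees with the Sobolev Hessian whenever that one exists. The
following facts are classical; see \cite{BRE}, \cite{Mc2}, Section 4, or
\cite{Vil}, Theorems 2.12 and 4.8.

\begin{theorem}[Brenier, McCann]
\label{BM}
Let $\rho$ be a probability density on $\R^d$ with a finite second
moment, and let $\Psi:\R^d\to\R$ be convex.
\begin{enumerate}
\item[(i)] There is a convex $\Phi:\R^d\to\R$ whose gradient maps $\mu_d$
to $\rho\,dx$. Every such $\Phi$ satisfies
$\rho(\nabla\Phi)\det\nabla^2\Phi=p$ almost everywhere.
\item[(ii)] If $\nabla\Psi\in L^2(\mu_d)$, then
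$(I\times\nabla\Psi)\mu_d$ minimizes the quadratic cost among the
couplings with the same marginals.
\item[(iii)] For every Borel function $g\geq0$,
$$
\int g(\nabla\Psi)\det\nabla^2\Psi\,dx\leq\int g\,dx\,.
$$
\end{enumerate}
\end{theorem}

\section{Log-concavity of the Jacobian in finite dimensions}
\label{finite}

Let $\ell:\R^d\to\R_+$ be a log-concave Borel function with
$\int\ell\,d\mu_d=1$, and let $\rho=\ell p$. Being a log-concave density,
$\rho$ has moments of all orders. A function $\Phi$ as in Theorem
\ref{BM}(i) will be called a Brenier potential of $\ell$. For every
convex $\Psi:\R^d\to\R$ we set
$$
J(\Psi)=\rho(\nabla\Psi)\det\nabla^2\Psi\,.
$$
Thus $J(\Phi)=p$ almost everywhere, and $\int J(\Psi)\,dx\leq1$ for all
$\Psi$.

\begin{lemma}
\label{concave}
Let $\Psi_0,\Psi_1$ be convex, let $t\in(0,1)$ and put
$Q=|\nabla\Psi_1-\nabla\Psi_0|^2$. Then, almost everywhere,
$$
J\big((1-t)\Psi_0+t\Psi_1\big)\geq
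J(\Psi_0)^{1-t}\,J(\Psi_1)^t\,e^{t(1-t)Q/2}\,.
$$
If $\nabla^2\Psi_0\leq I$ and $\nabla^2\Psi_1\leq I$, one may add
$\|\nabla^2\Psi_1-\nabla^2\Psi_0\|_2^2$ to $Q$.
\end{lemma}
\proof
Since $\ell$ is log-concave and $p$ is Gaussian,
$$
\rho((1-t)y_0+ty_1)\geq\rho(y_0)^{1-t}\rho(y_1)^t\,
e^{t(1-t)|y_1-y_0|^2/2}\,.
$$
We may assume that the matrices $A_i=\nabla^2\Psi_i(x)$ are positive
definite, since otherwise the asserted lower bound is zero. Put
$B=A_1-A_0$ and $A_s=A_0+sB$ for $s\in[0,1]$. In an orthonormal
eigenbasis of $A_s$, with eigenvalues $a_i$,
$$
\frac{d^2}{ds^2}\log\det A_s=-\trace\left[(A_s^{-1}B)^2\right]
=-\sum_{i,j}\frac{B_{ij}^2}{a_ia_j}\leq-\kappa\,,
$$
where $\kappa=0$ in general and $\kappa=\|B\|_2^2$ if $A_0,A_1\leq I$.
Hence $\det A_t\geq(\det A_0)^{1-t}(\det A_1)^te^{t(1-t)\kappa/2}$, and
we multiply the two inequalities.
\qed

\noindent
We apply the lemma first to two translates of the same potential.

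\begin{proposition}[Caffarelli's theorem]
\label{contraction}
Every Brenier potential $\Phi$ of $\ell$ has a $1$-Lipschitz gradient.
In particular $0\leq\nabla^2\Phi\leq I$.
\end{proposition}
\proof
Let $M\in[0,\infty]$ be the smallest constant such that
$$
\Phi(x+h)+\Phi(x-h)-2\Phi(x)\leq M|h|^2
\quad\mbox{for all }x\mbox{ and all }h\neq0\,.
$$
If $M<\infty$, the mollifications of $\Phi$ have Hessians between $0$ and
$MI$, so $\Phi$ is $C^1$ and $\nabla\Phi$ is $M$-Lipschitz. It therefore
suffices to exclude $1<M\leq\infty$. Assume this case, with the
convention $1/\infty=0$. Fix $h\neq0$ and put
$$
\Psi(x)=\frac{\Phi(x+h)+\Phi(x-h)}{2}\,,\qquad
v(x)=\frac{\nabla\Phi(x+h)-\nabla\Phi(x-h)}{2}\,.
$$
We shall show that the open set
$$
\Omega=\Big\{x:\ \Psi(x)-\Phi(x)>\Big(1-\frac1{2M}\Big)|h|^2\Big\}
$$
is empty. As $h$ is arbitrary, this gives $M\leq2-1/M$, which is false
for every $M\in(1,\infty]$.

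\smallskip
\emph{First, $J(\Psi)>p$ almost everywhere on $\Omega$.} We have
$J(\Phi(\cdot\pm h))=p(\cdot\pm h)$, so Lemma \ref{concave} with $t=1/2$
gives
$$
J(\Psi)\geq\sqrt{p(\cdot+h)\,p(\cdot-h)}\;e^{|v|^2/2}
=p\,e^{(|v|^2-|h|^2)/2}\,.
$$
It remains to see that $|v(x)|\leq|h|$ implies $x\notin\Omega$. For such
an $x$, the convex function $g(s)=\frac12[\Phi(x+sh)+\Phi(x-sh)]$
satisfies $g'(s)\leq g'(1)=(v(x),h)\leq|h|^2$ for almost all $s\in(0,1)$.
If $M<\infty$, it also satisfies $g'(s)\leq Ms|h|^2$. In both cases
$$
\Psi(x)-\Phi(x)=\int_0^1g'(s)\,ds\leq|h|^2\int_0^1\min(1,Ms)\,ds
=\Big(1-\frac1{2M}\Big)|h|^2\,.
$$

\emph{Second, $\int_\Omega J(\Psi)\,dx\leq\int_\Omega p\,dx$.} Let $K$ be
the union of the subdifferentials $\partial\Phi(z)$ over $z\notin\Omega$.
It is $\sigma$-compact, because $\Omega^c$ is closed and $\partial\Phi$
sends compact sets to compact sets. Moreover
$\int_K\rho\,dx=\mu_d\{\nabla\Phi\in K\}\geq\mu_d(\Omega^c)$. If
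$x\in\Omega$ and $y=\nabla\Psi(x)$ belongs to $\partial\Phi(z)$ for some
$z\in\R^d$, then
$$
\Psi(z)-\Psi(x)\geq(y,z-x)\geq\Phi(z)-\Phi(x)\,,
$$
so $(\Psi-\Phi)(z)\geq(\Psi-\Phi)(x)$ and $z\in\Omega$. Thus $\nabla\Psi$
maps $\Omega$ into $K^c$. Theorem \ref{BM}(iii), applied to
$\rho\,1_{K^c}$, gives
$$
\int_\Omega J(\Psi)\,dx\leq\int_{K^c}\rho\,dx\leq\mu_d(\Omega)\,.
$$

The two assertions force $\Omega$ to have measure zero. Being open, it is
empty.
\qed

\noindent
We apply the lemma next to the potentials of two different densities.

\begin{proposition}
\label{stability}
Let $\ell_0,\ell_1$ be log-concave probability densities with respect to
$\mu_d$, with Brenier potentials $\Phi_0,\Phi_1$. If
$\log(\ell_1/\ell_0)\in L^1(\ell_1\cdot\mu_d)$, then
$$
\int\left(|\nabla\Phi_1-\nabla\Phi_0|^2
+\|\nabla^2\Phi_1-\nabla^2\Phi_0\|_2^2\right)d\mu_d
\leq2\int\ell_1\log\frac{\ell_1}{\ell_0}\,d\mu_d\,.
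$$
\end{proposition}
\proof
Let $Q$ be the integrand on the left and let
$r=\log(\ell_1/\ell_0)\circ\nabla\Phi_1$, so that the right hand side is
$2\int r\,d\mu_d$. Define $J$ with $\rho=\ell_0p$. By Theorem
\ref{BM}(i), $J(\Phi_0)=p$ and $J(\Phi_1)=p\,e^{-r}$. Proposition
\ref{contraction} allows us to use the second form of Lemma
\ref{concave}. With $e^u\geq1+u$ we get
\begin{align*}
1\geq\int J\big((1-t)\Phi_0+t\Phi_1\big)\,dx
&\geq\int e^{-tr+t(1-t)Q/2}\,d\mu_d\\
&\geq1-t\int r\,d\mu_d+\frac{t(1-t)}{2}\int Q\,d\mu_d\,.
\end{align*}
Hence $(1-t)\int Q\,d\mu_d\leq2\int r\,d\mu_d$, and we let $t\to0$.
\qed

\section{Strong solutions for $H$-log-concave densities}
\label{strong}

We are ready for the theorem of Feyel and \"Ust\"unel. We include in it
their a priori estimate, with the same constant.

\begin{theorem}
\label{main}
Let $f:W\to\R\cup\{\infty\}$ be $H$-convex with $0<E[e^{-f}]<\infty$. Put
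$L=e^{-f}/E[e^{-f}]$ and assume that $E[L\log L]<\infty$. Let
$T=I_W+\nabla\varphi$ be the transport map from $\mu$ to
$\nu=L\cdot\mu$. Then $\varphi\in\DD_{2,2}$,
\begin{equation}
\label{apriori}
E\left[|\nabla\varphi|_H^2+\|\nabla^2\varphi\|_2^2\right]\leq2E[L\log L]\,,
\end{equation}
and $\La(\varphi)\,L\circ T=1$ $\mu$-almost surely.
\end{theorem}
\proof
Take a finite Borel version of $L$. The martingale
$L_n=E[L|V_n]=\ell_n\circ\pi_n$ converges to $L$ in $L^1(\mu)$, and each
$\ell_n$ is log-concave. Let $\Phi_n$ be a Brenier potential of $\ell_n$
and put
$$
\varphi_n=\Big(\Phi_n-\frac12|\cdot|^2\Big)\circ\pi_n\,,\qquad
T_n=I_W+\nabla\varphi_n\,,
$$
the additive constant being chosen so that $E[\varphi_n]=0$. We also put
$L_0=1$ and $\varphi_0=0$. By Proposition \ref{contraction},
$\varphi_n\in\DD_{2,2}$. By Theorem \ref{BM}(i) and (\ref{cyl}),
\begin{equation}
\label{level-n}
T_n\mu=L_n\cdot\mu\,,\qquad\La(\varphi_n)\,L_n\circ T_n=1
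\quad\mbox{almost surely.}
\end{equation}

\emph{Convergence of the potentials.} Let $s_n=E[L_n\log L_n]$. Jensen's
inequality gives $s_n\leq E[L\log L]$. For $m>n$, regard $\ell_n$ as a
function on $\R^m$. There it has the Brenier potential
$\Phi_n(z_1,\ldots,z_n)+\frac12\sum_{n<i\leq m}z_i^2$. Since
$E[L_m|V_n]=L_n$, the function $\log L_n$ is integrable for
$L_m\cdot\mu$, with integral $s_n$. Proposition \ref{stability} on $\R^m$
therefore reads
\begin{equation}
\label{cauchy}
E\left[|\nabla(\varphi_m-\varphi_n)|_H^2
+\|\nabla^2(\varphi_m-\varphi_n)\|_2^2\right]\leq2(s_m-s_n)\,.
\end{equation}
The sequence $(s_n)$ is thus nondecreasing and bounded, so $(\varphi_n)$
is a Cauchy sequence in $\DD_{2,2}$. Let $\varphi_\infty$ be its limit and
$T_\infty=I_W+\nabla\varphi_\infty$. The case $n=0$ of (\ref{cauchy})
gives (\ref{apriori}) for $\varphi_\infty$.

\smallskip
\emph{The equation.} Let $G$ be bounded and continuous on the metrizable
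space $W\times[0,\infty]$. By (\ref{level-n}),
$$
E\left[G\big(T_n,1/\La(\varphi_n)\big)\right]
=E\left[G(T_n,L_n\circ T_n)\right]=E\left[G(I_W,L_n)\,L_n\right]\,.
$$
On the left, $T_n\to T_\infty$ and
$\La(\varphi_n)\to\La(\varphi_\infty)\geq0$ in probability. On the
right, $L_n\to L$ in $L^1(\mu)$. Hence, with $1/0=\infty$,
$$
E\left[G\big(T_\infty,1/\La(\varphi_\infty)\big)\right]
=\int_WG(y,L(y))\,d\nu(y)\,.
$$
So the law of $(T_\infty,1/\La(\varphi_\infty))$ has first marginal $\nu$
and is carried by the graph of $L$. As $0<L<\infty$ $\nu$-almost surely,
this means that $T_\infty\mu=\nu$ and
$\La(\varphi_\infty)\,L\circ T_\infty=1$ almost surely.

\smallskip
\emph{Optimality.} If $\beta\in\Sigma(\mu,\nu)$, its image under
$(x,y)\mapsto(\pi_nx,\pi_ny)$ is a coupling of $\mu_n$ and
$\ell_n\cdot\mu_n$. By Theorem \ref{BM}(ii),
$$
E[|\nabla\varphi_n|_H^2]\leq\int|\pi_n(x-y)|^2\,d\beta
\leq\int|x-y|_H^2\,d\beta\,.
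$$
In the limit, $E[|T_\infty-I_W|_H^2]\leq d_H^2(\mu,\nu)$. Thus
$T_\infty$ is optimal, that is, $T_\infty=T$ and $\varphi_\infty=\varphi$.
\qed

\noindent
We end with two complements on uniqueness.

\begin{remark}
\label{unique-plan}
{\rm The uniqueness of the optimal coupling can be recovered by an
argument of Ambrosio, recorded in \cite{Gig}. Since $\nabla\Phi_n$ is
$1$-Lipschitz, the Legendre transform $\Phi_n^*$ satisfies
$$
\Phi_n(z)+\Phi_n^*(w)-(z,w)\geq\frac12|w-\nabla\Phi_n(z)|^2\,,
$$
and the left hand side vanishes for $w=\nabla\Phi_n(z)$. Let
$\beta\in\Sigma(\mu,\nu)$ have finite cost. Integrate the inequality
against the projection of $\beta$, and subtract the zero integral of its
left hand side against $(I\times\nabla\Phi_n)\mu_n$, which has the same
marginals. This gives
$$
\int|\pi_n(y-T_n(x))|^2\,d\beta
\leq\int|\pi_n(y-x)|^2\,d\beta-E[|\nabla\varphi_n|_H^2]\,.
$$
If $\beta$ is optimal, the right hand side tends to zero, so
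$y=T_\infty(x)$ $\beta$-almost surely. Hence the proof does not depend on
\cite{F-U2}.}
\end{remark}

\noindent
The introduction of \cite{F-U3} also describes $\varphi$ as the only
$1$-convex strong solution. This is not part of the statement of their
Theorem 5.2, but it follows from the same tools.

\begin{proposition}
Under the hypotheses of Theorem \ref{main}, let $\theta\in\DD_{2,2}$ be
$1$-convex and put $U=I_W+\nabla\theta$. If $\La(\theta)\,L\circ U=1$
almost surely for some Borel version of $L$, then $U=T$ almost surely.
\end{proposition}
\proof
The functions $\theta_n=E[\theta|V_n]$ converge to $\theta$ in
$\DD_{2,2}$, and they inherit from $\theta$ the bound
$\nabla^2\theta_n\geq-I_H$. Thus
$\theta_n=(\Theta_n-\frac12|\cdot|^2)\circ\pi_n$ with $\Theta_n$ convex.
Let $U_n=I_W+\nabla\theta_n$. For $g\geq0$ bounded and continuous on $W$,
formula (\ref{cyl}), Theorem \ref{BM}(iii) and Fubini's theorem give
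$E[g\circ U_n\,\La(\theta_n)]\leq E[g]$. By Fatou's lemma,
$E[g\circ U\,\La(\theta)]\leq E[g]$. This is an inequality between two
finite Borel measures, so it holds for all Borel $g\geq0$. Replacing $g$
by $gL$ we find $U\mu\leq\nu$, hence $U\mu=\nu$.

Let $d_2$ be the quadratic Wasserstein distance on $\R^n$. By Theorem
\ref{BM}(ii) and the triangle inequality,
\begin{align*}
\|\nabla\theta_n\|_{L^2(\mu,H)}=d_2(\mu_n,\pi_nU_n\mu)
&\leq d_2(\mu_n,\pi_n\nu)+d_2(\pi_nU\mu,\pi_nU_n\mu)\\
&\leq d_H(\mu,\nu)+\|\nabla\theta-\nabla\theta_n\|_{L^2(\mu,H)}\,.
\end{align*}
Letting $n\to\infty$ shows that $U$ is optimal, so $U=T$.
\qed

\end{document}
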